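\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{The dominant energy condition and the stability of dissipative inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inflationary attractors of a fluid with truncated Israel-Stewart bulk viscosity, $\xi\propto\rho^m$, are studied without assuming any symmetry. For $m\le 1/2$ we prove that, borderline cases apart, the dominant energy condition decides their fate. If it holds, the inflating solution is nonlinearly stable to the future, even in the de Sitter case, where the speed of sound diverges. The same attractor then captures long-wavelength data of large amplitude on any closed oriented three-manifold. If it fails, there are arbitrarily small perturbations of the data which admit no solution in the corresponding Sobolev space. For $m>1/2$ every flat inflationary attractor is either ill posed in this sense or linearly unstable.
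\end{abstract}

\maketitle

\section{Introduction}

Much of the attention paid to dissipative cosmologies comes from the fact that bulk viscosity can accelerate the expansion without a scalar field or a cosmological constant \cite{MB}. The first examples used Eckart's theory \cite{Eck}, which is acausal and unstable \cite{HL}. It was later replaced by the theory of Israel and Stewart \cite{IS}, whose truncated form was applied to cosmology by Belinskii {\it et al.} \cite{BNK}.

The stationary Friedmann-Robertson-Walker (FRW) solutions of this theory were examined with Lyapunov functions in \cite{PBJ}, and with dynamical systems techniques in \cite{CH}. Di Prisco, Herrera and Ib\'a\~nez \cite{DHI} described the phase space for the equations of state of \cite{BNK}. They found that inflation is generic, but that many inflating solutions violate the dominant energy condition, and they discarded these as unphysical. Later work has dealt with Bianchi models \cite{SAH}, linear perturbations \cite{PFZ} and other relaxation times \cite{PM}.

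Less is known about the full field equations. Bemfica, Disconzi and Noronha \cite{BDN} obtained the nonlinear causality condition and local existence, results recently extended to shear viscosity \cite{CSB}. Smooth solutions can break down in flat spacetime \cite{DHR}, and the equations are known to turn elliptic when the enthalpy becomes negative \cite{Aca}. Global stability has been proved for scalar fields \cite{Rin} and for perfect fluids, with \cite{Eul} or without \cite{BFW} a cosmological constant. There are also large-data results in vacuum with a cosmological constant \cite{Mon}. We know of no published global result, without symmetry, in which viscosity drives the expansion. This case has a difficulty of its own: along the viscous de Sitter solution the inertia of the fluid vanishes and the speed of sound is infinite.

In this paper we determine which of the inflationary attractors of \cite{DHI} survive when homogeneity and isotropy are dropped. For $m\le1/2$ the dominant energy condition turns out to be the dividing line between nonlinear stability (Theorem~\ref{stab}) and failure of the Cauchy problem (Theorem~\ref{ill}). For $m>1/2$ the only inflationary attractor which obeys that condition is linearly unstable (Theorem~\ref{lin}). The first two theorems extend to the full Israel-Stewart theory.

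Several tools are borrowed. We use a first order frame formulation of the type given in \cite{ERW}, and we localize the estimates as in \cite{Rin}. We let the high derivatives grow and recover the low ones by interpolation, a device developed for big bang singularities \cite{FRS}. The picture of independent homogeneous evolution at each point goes back to \cite{SB}. The use of elliptic regularity to exclude solutions is due to Hadamard (see \cite{Met} for nonlinear systems).

\section{Field equations}

The Einstein equations for a fluid with bulk viscosity are
\begin{equation}
G_{ab}=T_{ab}=\rho u_au_b+P(g_{ab}+u_au_b),\qquad P=p+\sigma ,
\end{equation}
where $\rho>0$ is the energy density, $p$ the equilibrium pressure and $\sigma$ the viscous pressure. Let $\theta=\nabla_au^a$, and let a dot denote $u^a\nabla_a$. The transport equation and the equations of state are
\begin{equation}
\sigma+\tau\dot\sigma=-\xi\theta,\qquad p=(\gamma-1)\rho,\qquad \xi=\alpha\rho^m,\qquad \tau=\frac{\xi}{\beta\rho},
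\label{eos}
\end{equation}
with
\begin{equation}
\alpha>0,\qquad m\ge0,\qquad 0<\gamma\le2,\qquad \max\{0,\gamma(1-\gamma)\}<\beta\le1 .
\label{par}
\end{equation}
The model of \cite{BNK,DHI} is $\beta=1$. The range of $\beta$ includes all positive values for which the speed (\ref{c2}) below is nonzero, real and not superluminal in equilibrium.

We define
\begin{equation}
\mu=\rho+P,\qquad \Gamma=\mu/\rho,\qquad b(\Gamma)=\beta+\Gamma(\gamma-\Gamma).
\end{equation}
The fluid equations then read
\begin{equation}
\dot\rho=-\mu\theta,\qquad \dot\Gamma=\frac{\gamma-\Gamma}{\tau}-b(\Gamma)\theta,\qquad
\mu\dot u_a=-(\delta_a^b+u_au^b)\nabla_bP .
\label{fluid}
\end{equation}
The second one is equivalent to
\begin{equation}
\dot P=-B\theta+S,\qquad B=\rho\,[\,b+\Gamma(\Gamma-1)],\qquad S=-\sigma/\tau ,
\label{Pdot}
\end{equation}
and the squared characteristic speed of sound is \cite{BDN}
\begin{equation}
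c^2=\frac B\mu=\frac b\Gamma+\Gamma-1=\gamma-1+\frac\beta\Gamma .
\label{c2}
\end{equation}
By (\ref{par}), $c^2>0$ for $0<\Gamma\le\gamma$.

The energy conditions involve $\Gamma$ alone. An FRW model inflates when $\Gamma<2/3$, and the dominant energy condition (\textsc{dec}) is $0\le\Gamma\le2$.

\section{Qualitative behaviour of the homogeneous models}

We need to know how each attractor is approached, so we first describe the expanding flat FRW models globally. We keep the names given to the equilibrium points in \cite{DHI}. Let $a$ be the scale factor, $H=\dot a/a$, $\nu=1/2-m$ and
\begin{equation}
\kappa=\frac1{3H\tau}=\frac{\beta\rho^\nu}{\sqrt3\,\alpha},\qquad
\phi(\Gamma)=\frac{b}{\gamma-\Gamma}=\Gamma+\frac\beta{\gamma-\Gamma}.
\end{equation}
With a prime for $d/d\ln a$, Eqs.~(\ref{fluid}) become
\begin{equation}
\Gamma'=3(\gamma-\Gamma)[\kappa-\phi(\Gamma)],\qquad \kappa'=-3\nu\Gamma\kappa .
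\label{ode}
\end{equation}
We work in the half-plane $\Gamma<\gamma$, that is $\sigma<0$. It is future invariant, because $\Gamma'=-3\beta$ on its boundary, and for $\gamma\ge2/3$ it contains every inflating state. On it $\phi$ increases from $-\infty$ to $+\infty$. A solution will be called {\it inflationary} if $\Gamma$ tends to a limit below $2/3$.

\subsection{$m=1/2$}

Here $\kappa=\kappa_*$ is constant, and every orbit tends monotonically to the point $P^-$, where $\Gamma=\Gamma_*\equiv\phi^{-1}(\kappa_*)$. This point inflates when $\alpha>\alpha_0$, with
\begin{equation}
\alpha_0=\frac{\sqrt3\,\beta(3\gamma-2)}{6\gamma-4+9\beta}\quad(\gamma>2/3),\qquad \alpha_0=0\quad(\gamma\le2/3).
\end{equation}
It has $\Gamma_*>0$ when $\kappa_*>\phi(0)$, that is, when $\alpha<\gamma/\sqrt3$. (In \cite{DHI} this bound is given as $\gamma>\alpha/\sqrt3$.) If instead $\Gamma_*<0$, then $b(\Gamma_*)=(\gamma-\Gamma_*)\kappa_*>0$, and (\ref{c2}) gives $c^2<0$ at late times.

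\subsection{$m\neq1/2$}

The point $P_4$, at $\Gamma=0$ and $\kappa=\kappa_*\equiv\beta/\gamma$, is the de Sitter solution with density $\rho_*=(\sqrt3\alpha/\gamma)^{1/\nu}$.

Take first $m<1/2$. The function
\begin{equation}
\mathcal V=\kappa-\kappa_*\ln\kappa+\nu\int_0^\Gamma\frac{y\,dy}{\gamma-y}
\end{equation}
has compact sublevel sets, and $\mathcal V'=-3\nu\Gamma[\phi(\Gamma)-\phi(0)]\le0$. By LaSalle's principle all orbits tend to $P_4$ (compare \cite{PBJ}). Its eigenvalues $-\lambda$ and $-\lambda_2$ satisfy
\begin{equation}
\lambda+\lambda_2=3(\gamma+\beta/\gamma)\ge6\sqrt\beta,\qquad \lambda\lambda_2=9\nu\beta\le9\beta/2 .
\end{equation}
They are therefore real and distinct, and the smaller rate obeys
\begin{equation}
0<\lambda\le3\sqrt\beta\,(1-1/\sqrt2)<1 .
\label{lam}
\end{equation}
This bound will be essential: it says that $\Gamma$ decays more slowly than the spatial gradients.

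A smooth flow is $C^1$ conjugate to its linear part near a hyperbolic sink \cite{Har}, and the slow eigenvector has a nonzero $\Gamma$ component. Hence the limit
\begin{equation}
A=\lim_{a\to\infty}a^\lambda\Gamma
\end{equation}
exists. It vanishes only on the strong stable manifold, and it changes sign across that curve. If $A>0$ the \textsc{dec} holds at late times. If $A<0$ it fails, and $c^2\to-\infty$.

An explicit region with $A>0$ is
\begin{equation}
\gamma\rho_*<-\sigma<\gamma\rho .
\label{reg}
\end{equation}
On the side $-\sigma=\gamma\rho$ we have $\Gamma=0$ and $\kappa>\kappa_*$, so $\Gamma'>0$. On the side $-\sigma=\gamma\rho_*$ we have $\xi\theta>\gamma\rho_*$, so $-\sigma$ increases. The region is thus invariant and $A\ge0$ on it. Since it is open, $A>0$.

Now take $m>1/2$, so that $P_4$ is a saddle. Consider the four quadrants around it. In the two where $\Gamma(\kappa-\kappa_*)<0$ both variables are monotone, and an orbit either leaves or tends to the saddle. The other two are invariant, and $\kappa$ is monotone in them. A finite positive limit of $\kappa$ would give another equilibrium point, so only two end states remain.

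For $\Gamma<0$ one gets $\kappa\to0$ and $\Gamma\to\phi^{-1}(0)<0$. This is $P^-$, where $b=0$ and $c^2<0$. For $\Gamma>0$ one gets $\kappa\to\infty$ and $\Gamma\to\gamma$. This is $P_5$, which inflates if $\gamma<2/3$. Along the latter orbits $f=\kappa(\gamma-\Gamma)$ obeys $f'=-3\nu\Gamma f-3\kappa(f-b)$, so that $f\to\beta$.

\section{Inhomogeneous behaviour: the stable attractors}

Two cases are treated together. In each one the attractor is an exact solution with scale factor $a_*$ and Hubble rate $H_*$, and we put $\epsilon=3\Gamma_*/2$.
\begin{itemize}
\item[(A)] $m=1/2$ and $\alpha_0<\alpha<\gamma/\sqrt3$. Then $0<\epsilon<1$ and $H_*=1/(\epsilon t)$. We set $\lambda=0$.
\item[(B)] $m<1/2$. Then $\Gamma_*=\epsilon=0$, $3H_*^2=\rho_*$, and $\lambda$ is given by (\ref{lam}).
\end{itemize}
In both cases
\begin{equation}
\zeta\equiv\tfrac14(1-\epsilon-\lambda)>0 .
\end{equation}

We call an expanding FRW solution on $t\ge t_0$, of any spatial curvature, {\it admissible} if:
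\begin{itemize}
\item $0<\Gamma<2$ and $c^2>0$ for all $t\ge t_0$;
\item $\rho/3H^2\to1$ and $\Gamma\to\Gamma_*$;
\item in case (B), moreover, $H\to H_*$ and $a^\lambda\Gamma\to A>0$.
\end{itemize}
By Sec.~III, a flat solution is admissible if it starts with $0<-\sigma<\gamma\rho$ in case (A), or in the region (\ref{reg}) in case (B). In case (B) every flat solution with $A>0$ is admissible from some time on.

Initial data on a three-manifold $\mathcal M$ consist of a metric, a second fundamental form $k$, the functions $\rho$ and $P$, and the tangential part $v$ of $u$.

\begin{theorem}\label{stab}
Assume (A) or (B), and let $\mathcal M$ be closed and oriented. Consider data of one of the following kinds.
\begin{itemize}
\item[(a)] The data of an admissible FRW solution with sections $\mathcal M$.
\item[(b)] The metric $L^2h$, with $k=H_0L^2h$, $P=P_0$, and $\rho$, $v$ fixed by the constraints as in (\ref{con}). Here $h$ is any smooth metric, $H_0$ and $P_0$ are any smooth functions whose values at each point are the data of an admissible flat solution, and the constant $L$ is sufficiently large.
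\end{itemize}
There is an integer $s$, depending only on the equations of state, such that every smooth solution of the constraints close enough to these data in $H^{s+1}$ has a smooth development $g=-dt^2+h_t$ on $[t_0,\infty)\times\mathcal M$.

This spacetime is future causally geodesically complete, and $0<\Gamma<2$ and $c^2>0$ everywhere. As $t\to\infty$, uniformly on $\mathcal M$ and in an orthonormal frame,
\begin{equation}
\frac{k_{IJ}}{H_*}\to\delta_{IJ},\qquad \frac{{}^3R_{IJ}}{H_*^2}\to0,\qquad
\frac\rho{3H_*^2}\to1,\qquad\Gamma\to\Gamma_*,\qquad v_I\to0 ,
\label{asym}
\end{equation}
and $a_*^{-2}h_t$ converges to a continuous Riemannian metric. In case (A), if $c<1$ at $\Gamma_*$ and along the FRW solutions in (a) or (b), then $c<1$ everywhere.
\end{theorem}

In (b) neither the density contrast nor the departure from equilibrium has to be small. The rest of this section is the proof.

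\subsection{The reduced system}

Let $e_0=\partial_t$. Since $\mathcal M$ is parallelizable, we can take an orthonormal frame $e_I$ on the initial slice and transport it parallelly along $e_0$. Define
\begin{equation}
k_{IJ}=g(\nabla_{e_I}e_0,e_J),\qquad g(\nabla_{e_I}e_J,e_K)=\varepsilon_{JKL}\,\omega_{IL},\qquad u=u^0e_0+v_Ie_I ,
\end{equation}
with $u^0=\sqrt{1+|v|^2}$. For a matrix $X$ we write $(\curl X)_{IJ}=\varepsilon_{IKL}e_K(X_{LJ})$, and $\hat X$ for its trace-free part. A star between fields denotes a multilinear expression with constant coefficients.

The Einstein tensor of the slices is $\curl\omega+\omega*\omega$. With $\mathcal H_{IJ}=\frac12\varepsilon_{JKL}R_{0IKL}$, the Ricci identities give
\begin{equation}
\partial_t\omega+k\omega=-\mathcal H,\qquad \curl k+\omega*\hat k=-\mathcal H^{T},\qquad
\mathcal H_{IJ}-\mathcal H_{JI}=\varepsilon_{IJK}R_{0K}.
\end{equation}
We also have $\partial_tk_{IJ}+(\tr k)k_{IJ}+{}^3R_{IJ}=R_{IJ}$ and the Hamiltonian constraint
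\begin{equation}
{}^3R+(\tr k)^2-|k|^2=2(\rho+\mu|v|^2).
\label{ham}
\end{equation}
Eliminating $\mathcal H$ and ${}^3R$, and using $R_{0K}=-\mu u^0v_K$, we find
\begin{subequations}\label{red}
\begin{align}
\partial_te_I&=-k_{IJ}e_J,\\
\partial_tk+\curl\omega&=-(\tr k)k+\tfrac12[(\tr k)^2-|k|^2]\mathbf 1
+\mu[v\otimes v-(\tfrac12+|v|^2)\mathbf 1]+\omega*\omega,\\
(\partial_t\omega-\curl k)_{IJ}&=(-k\omega+\omega*\hat k)_{IJ}+\mu u^0\varepsilon_{IJK}v_K .
\end{align}
Let $Q_{IJ}=\delta_{IJ}-v_Iv_J/(u^0)^2$. Equation (\ref{Pdot}), the Euler equation multiplied by $Q$, and the energy equation become
\begin{align}
B^{-1}u(P)+\frac{v_I}{u^0}\partial_tv_I+e_I(v_I)&=\frac SB-u^0\tr k+\omega*v,\label{redP}\\
\mu Q_{IJ}u(v_J)+\frac{v_I}{u^0}\partial_tP+e_I(P)&=-\mu Q_{IJ}[u^0k_{KJ}v_K+(\omega*v*v)_J],\label{redv}\\
u(\rho)-c^{-2}u(P)&=-c^{-2}S.\label{redr}
\end{align}
\end{subequations}

We regard (\ref{red}) as a system for three arbitrary vector fields $e_I$, two arbitrary matrices $k$ and $\omega$, and $\rho,P,v$. The equations for $k$ and $\omega$ have the symmetric principal part of Maxwell's equations. The fluid equations become symmetric when $-c^{-2}$ times (\ref{redr}) is added to (\ref{redP}). The coefficient matrix of $\partial_t$ is positive definite if
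\begin{equation}
\mu>0,\qquad B>0,\qquad c^2|v|^2<1+|v|^2 .
\label{hyp}
\end{equation}
In this domain the system is symmetric hyperbolic, and we use the standard theory \cite{Kato}. Smooth data have a unique smooth solution. It can be continued while it is bounded in $C^1$ and stays in a compact part of the domain. On compact time intervals it depends continuously on the data in $H^s$, for $s\ge3$.

If the data satisfy the constraints, this solution solves the field equations. Indeed, in wave-map gauge with initial lapse one and shift zero, the Einstein equations are wave equations whose sources contain no derivatives of the fluid variables. The fluid equations remain symmetric hyperbolic, contain only first derivatives of the metric, and imply $\nabla^aT_{ab}=0$. So a local solution exists and the gauge condition propagates. This is the argument of \cite{BDN}; it needs (\ref{hyp}) but not $c\le1$. In Gaussian coordinates the local solution solves (\ref{red}), and by uniqueness it is the given one. The set of times up to which the field equations hold is therefore open. It is closed by continuity, since the frame obeys a linear equation and cannot degenerate.

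\subsection{Dimensionless variables}

Fix a time $t_1$ and a chart, and let $N=\ln[a_*(t)/a_*(t_1)]$. In this subsection and the next a prime means $\partial_N$. We introduce the weight $w=w_1e^{-\lambda N}$, where $w_1=1$ in case (A) and $w_1$ is a small positive constant in case (B). We set
\begin{align}
\rho&=3H_*^2(1+wr),& P&=3H_*^2(\Gamma_*-1+wz),& v&=\sqrt w\,V,\nonumber\\
k&=H_*(\mathbf 1+wK),& \omega&=H_*wW,& e_I&=H_*\sqrt w\,D_I,
\label{var}
\end{align}
where $D_I=e^{-2\zeta N}E_I^i\partial_i$. The unknown is now $U=(E,K,W,r,z,V)$.

We shall repeatedly use that either $w=1$ or $\Gamma_*=\epsilon=0$. For instance, $\mu=3H_*^2w\tilde\mu$ with $\tilde\mu=\Gamma_*+r+z$. Thus $\Gamma=w\tilde\mu/(1+wr)$ and $c^{-2}=w\tilde\mu/\tilde B$, where
\begin{equation}
\tilde B=\frac B{3H_*^2}=(1+wr)[b+\Gamma(\Gamma-1)],\qquad
\tilde S=\frac S{3H_*^3}=3\kappa_*(1+wr)^{2-m}(\gamma-\Gamma).
\end{equation}
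Let $\mathsf T=u^0\partial_N+wV_ID_I$ and $j=\lambda z+2\epsilon(\Gamma_*-1+z)$, and form $\curl$ with $D_I$ in place of $e_I$. Substitution in (\ref{red}) gives
\begin{subequations}\label{norm}
\begin{align}
E_I'&=(\epsilon+\tfrac\lambda2+2\zeta-1)E_I-wK_{IJ}E_J,\\
K'+\sqrt w\curl W&=(\epsilon+\lambda)K-3\hat K-\tfrac32(r+z)\mathbf 1
+w\big[\tfrac12((\tr K)^2-|K|^2)\mathbf 1-(\tr K)K\big]\nonumber\\
&\quad+w\big[3\tilde\mu(V\otimes V-|V|^2\mathbf 1)+W*W\big],\\
(W'-\sqrt w\curl K)_{IJ}&=(\epsilon+\lambda-1)W_{IJ}+w(K*W)_{IJ}+3\sqrt w\,\tilde\mu u^0\varepsilon_{IJK}V_K,\\
\frac{\mathsf Tz}{\tilde B}+\frac{V_IV_I'}{u^0}+D_IV_I&=\frac{u^0j}{\tilde B}+\frac{\tilde S-3u^0\tilde B}{w\tilde B}
-u^0\tr K+\frac{\lambda|V|^2}{2u^0}+\sqrt w\,W*V,\label{nz}\\
\tilde\mu Q_{IJ}\mathsf TV_J+\frac{V_Iz'}{u^0}+D_Iz&=\frac{jV_I}{u^0}+\tilde\mu Q_{IJ}\big[u^0(\tfrac\lambda2-1)V_J-wu^0K_{LJ}V_L+w^{3/2}(W*V*V)_J\big],\\
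\mathsf Tr-c^{-2}\mathsf Tz&=u^0[\lambda r+2\epsilon(1+r)]-\frac{\tilde\mu}{\tilde B}(wu^0j+\tilde S).
\end{align}
\end{subequations}

The only inverse power of $w$ is in (\ref{nz}). In case (B), $\tilde S-3u^0\tilde B$ is a smooth function of $wr$, $wz$ and $w|V|^2$. It vanishes at the origin because $\gamma\kappa_*=b(0)$. So the quotient is smooth, and the divergence of $c$ has disappeared from the equations.

Put $Z=\frac13\tr K$ and $Y=(E,W,V,\hat K)$. We define a constant state $U_*$. In case (A), $U_*=0$. In case (B) it is given by
\begin{equation}
Y=0,\qquad r_*=3/\lambda,\qquad z_*=1-r_*,\qquad Z_*=r_*/2 .
\end{equation}
In both cases $\tilde\mu$ and $\tilde B$ are positive at $U_*$ (for small $w$ in case (B)). Near $U_*$, Eqs.~(\ref{norm}) can then be written as
\begin{equation}
U'=F(w,U)+e^{-2\zeta N}\mathcal A^i(w,U)\partial_iU,\qquad \mathcal A^i=O(|E|).
\label{abs}
\end{equation}
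The coefficient matrix $\mathcal S(w,U)$ of $U'$ in the symmetric form of (\ref{norm}) is uniformly positive, and the matrices $\mathcal S\mathcal A^i$ are symmetric. All of $F$, $\mathcal A^i$, $\mathcal S$ are smooth in $(\sqrt w,U)$, down to $w=0$ in case (B). We need three further properties.

{\it (i) The variables $Y$ are damped.} The components $F_Y$ vanish when $Y=0$. Hence $F_Y=\mathcal L(w,U)Y$ with $\mathcal L$ smooth. Let $\mathcal L_*$ be its value at $U_*$, with $w=1$ in case (A) and $w=0$ in case (B). From (\ref{norm}), the diagonal entries of $\mathcal L_*$ for $E$, $W$, $V$ and $\hat K$ are
\begin{equation}
\epsilon+\tfrac\lambda2+2\zeta-1,\qquad \epsilon+\lambda-1,\qquad 2\epsilon+\tfrac32\lambda-4,\qquad \epsilon+\lambda-3 .
\end{equation}
The only other entry is the source $V$ in the equation for $W$. The first number is at most $-2\zeta$ and the others at most $-4\zeta$, so $|e^{N\mathcal L_*}|\le Ce^{-2\zeta N}$.

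{\it (ii) The constraint determines $Z$.} Equation (\ref{ham}) yields
\begin{equation}
Z=\frac{\sqrt{1+wr}-1}{w}+O(|Y|+|DU|).
\label{Z}
\end{equation}

{\it (iii) The pair $(r,z)$ follows the flat FRW flow.} Insert (\ref{Z}) in the equations for $r$ and $z$. Up to errors $O(|Y|+|DU|)$ they become the first two of Eqs.~(\ref{fluid}) with $\theta=\sqrt{3\rho}$. In case (A), with $R=1+r$, these are
\begin{equation}
R'=3R(\Gamma_*-\Gamma\sqrt R),\qquad \Gamma'=3\sqrt R\,(\gamma-\Gamma)[\kappa_*-\phi(\Gamma)] .
\end{equation}
The eigenvalues at $(1,\Gamma_*)$ are $-\epsilon$ and $-3(\gamma-\Gamma_*)\phi_\Gamma(\Gamma_*)$, both negative. In case (B), up to a further error $O(w)$, the equations are linear:
\begin{equation}
r'=\lambda r-3\tilde\mu,\qquad \tilde\mu'=\lambda\tilde\mu+3\nu b(0)r-3[\kappa_*+b_\Gamma(0)]\tilde\mu .
\end{equation}
Their eigenvalues are $0$ and $\lambda-\lambda_2<0$, and the null vector is $(r,\tilde\mu)=(3/\lambda,1)$.

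Writing $X=(r-r_*,z-z_*)$, we thus have
\begin{equation}
X'=\mathcal JX+O(|Y|+|DU|)+
\begin{cases}O(|X|^2)&\text{in case (A)},\\ O(w)&\text{in case (B)}.\end{cases}
\label{X}
\end{equation}
Here $e^{N\mathcal J}$ decays exponentially in case (A) and is bounded in case (B). Direct substitution also shows that $F(w,U_*)$ is zero in case (A) and $O(w)$ in case (B).

\subsection{The local estimate}

\begin{lemma}
There are an integer $s\ge3$ and constants $C$, $C_1$ such that the following holds for all small $\eta>0$. Let a smooth solution of the field equations be given for $0\le N<N_1$ over the ball $|x|\le2$. Suppose that $\|U-U_*\|_{H^s}\le\eta^2$ on this ball at $N=0$, and that $w_1\le\eta^2$ in case (B). Then, on $|x|\le1$ and for $0\le N<N_1$,
\begin{equation}
|U-U_*|\le C\eta^2,\qquad |Y|+|DU|\le C\eta^2e^{-\zeta N},\qquad \|U-U_*\|_{H^s}\le C\eta^2e^{C_1N}.
\label{est}
\end{equation}
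Moreover, $wK$, $wr$ and $wz$ decay uniformly and exponentially in $N$.
\end{lemma}

\begin{proof}
All norms are taken on the shrinking ball $|x|\le1+e^{-\zeta N}$. The Gagliardo-Nirenberg and Moser inequalities \cite{Kato} hold there with constants independent of $N$.

Choose $C_0\ge0$ such that, as quadratic forms near $U_*$,
\begin{equation}
2\,\mathcal S\,F_U(w,U_*)-\lambda w\,\partial_w\mathcal S\le2C_0\,\mathcal S .
\end{equation}
It is important that $C_0$ does not depend on $s$. Put $C_1=C_0+1$, and fix $s\ge3$ with $C_1/(s-\frac32)\le\zeta$. Below, $C$ may depend on $s$ but not on $\eta$ or $N_1$.

Consider an interval, starting at $N=0$, on which
\begin{equation}
\|U-U_*\|_\infty\le\eta,\qquad \|U-U_*\|_{H^s}\le\eta e^{C_1N}.
\label{boot}
\end{equation}
The inequality $\|\partial f\|_\infty\le C\|f\|_\infty^{1-y}\|f\|_{H^s}^{y}$, with $y=1/(s-\frac32)$, gives $\|\partial U\|_\infty\le C\eta e^{\zeta N}$. Since $|E|\le\eta$,
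\begin{equation}
|DU|+|e^{-2\zeta N}\mathcal A^i\partial_iU|\le C\eta^2e^{-\zeta N},\qquad |U'|\le C\eta .
\label{grad}
\end{equation}

We first improve the second bound in (\ref{boot}). Let $U_l=\partial^l(U-U_*)$ for multi-indices $|l|\le s$. From (\ref{abs}),
\begin{equation}
U_l'=e^{-2\zeta N}\mathcal A^i\partial_iU_l+F_U(w,U_*)U_l+\mathcal R_l .
\end{equation}
The remainder consists of the nonlinear part of $F$, a commutator and, for $l=0$, the term $F(w,U_*)$. Moser's inequalities give
\begin{equation}
\|\mathcal R_l\|_{L^2}\le C\big(\|U-U_*\|_\infty+e^{-2\zeta N}\|\partial U\|_\infty\big)\|U-U_*\|_{H^s}+C\eta^2
\le C\eta\|U-U_*\|_{H^s}+C\eta^2 .
\end{equation}
Now differentiate $\mathcal E=\sum_l\int U_l\cdot\mathcal SU_l$ and integrate by parts. The boundary recedes at speed $\zeta e^{-\zeta N}$, while the characteristic speeds are at most $C\eta e^{-2\zeta N}$. For small $\eta$ the boundary term is therefore nonpositive. The terms $\partial_U\mathcal S\,U'$ and $e^{-2\zeta N}\partial_i(\mathcal S\mathcal A^i)$ are $O(\eta)$. Hence
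\begin{equation}
\mathcal E'\le(2C_0+C\eta)\mathcal E+C\eta^2\mathcal E^{1/2},
\end{equation}
and $\|U-U_*\|_{H^s}\le C\eta^2e^{C_1N}$ for small $\eta$.

For the first bound we integrate along the lines of constant $x$, which stay in the domain towards the past. By (i) and (\ref{grad}),
\begin{equation}
Y'=[\mathcal L_*+O(\eta)]Y+O(\eta^2e^{-\zeta N}),
\end{equation}
and Gr\"onwall's inequality gives $|Y|\le C\eta^2e^{-\zeta N}$. We insert this in (\ref{X}). In case (A) the quadratic term is $O(\eta)|X|$ and is absorbed by the damping, so $|X|\le C\eta^2e^{-\zeta_1N}$ for some $\zeta_1>0$. In case (B) the whole forcing has integral at most $C\eta^2$, because $w\le\eta^2e^{-\lambda N}$, so $|X|\le C\eta^2$. Finally, (\ref{Z}) gives $|Z-Z_*|\le C\eta^2$, with exponential decay in case (A).

Both bounds in (\ref{boot}) thus hold with $C\eta^2$ in place of $\eta$. For small $\eta$ they extend by continuity to all $N<N_1$. The last claim follows from the decay of $X$, $Y$, $Z$ in case (A), and from that of $w$ in case (B).
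\end{proof}

\subsection{Global evolution}

We first choose a reference solution of (\ref{red}). For data (a) it is the FRW solution itself. For data (b) the constraints read
\begin{equation}
\rho+\mu|v|^2=3H_0^2+\frac{R(h)}{2L^2},\qquad \mu u^0v_I=2e_I(H_0),
\label{con}
\end{equation}
where $e_I$ and $\omega$ are proportional to $1/L$. Since $3H_0^2+P_0>0$, the implicit function theorem gives a unique solution near $(\rho,v)=(3H_0^2,0)$ for large $L$. As $L\to\infty$ the data converge in $C^\infty$ to data with $e_I=0$, $\omega=0$ and $v=0$. The system (\ref{red}) is regular at $e_I=0$. Its solution with these limiting data is, at each point, the flat FRW solution determined by $H_0$ and $P_0$. We take this as the reference.

Fix a point $x_0$ and a small $\eta$. In case (B) let $w_1$ be the reference value of $\Gamma$ at $(t_1,x_0)$. We claim that the reference value of $U$ at $(t_1,x_0)$ tends to $U_*$ as $t_1\to\infty$.

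In case (A), the Raychaudhuri equation gives $d(1/H)/dt\to\epsilon$. So $H/H_*\to1$, and $r,z,K\to0$. In case (B),
\begin{equation}
\ln(\rho/\rho_*)=3\int_a^\infty\Gamma\,d\ln a=\frac{3\Gamma}\lambda\,[1+o(1)],
\end{equation}
so $\tilde\mu\to1$ and $r\to3/\lambda$. The curvature term of the Friedmann equation is $o(\Gamma)$, so $Z\to3/(2\lambda)$. In both cases $V=\hat K=0$. The fields $E$ and $W$ vanish for (b). For (a) they are $O(1/(aH_*w_1))$ together with their derivatives, and this tends to zero because $\epsilon+\lambda<1$. The claim follows.

We can therefore choose $t_1$ and a chart centred at $x_0$ in which the reference solution has $\|U-U_*\|_{H^s}\le\eta^2/2$ on $|x|\le2$, with $w_1\le\eta^2$ in case (B). For (a) any chart works if $t_1$ is large. For (b) we first take $t_1$ large, and then magnify a small neighbourhood of $x_0$ until $U$ is nearly constant in $H^s$.

Finitely many of the balls $|x|<1$ cover $\mathcal M$. Let $t_2$ be the largest of their times $t_1$. Take constrained data close to the reference data; for (b) this requires $L$ large. By continuous dependence, the solution exists up to $t_2$, satisfies $0<\Gamma<2$ and (\ref{hyp}) there, and meets the hypotheses of the Lemma on each ball.

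After $t_2$, the bounds (\ref{est}) control the solution in $C^1$ on finite time intervals. They keep $\tilde\mu$ and $\tilde B$ bounded away from zero, and they keep $c^2|v|^2=\tilde B|V|^2/\tilde\mu$ small. The solution is therefore global, with $0<\Gamma<2/3$ and $c^2>0$ for $t\ge t_2$. In case (A), $\Gamma$ stays within $C\eta^2$ of $\Gamma_*$, which proves the statement about $c<1$.

The limits (\ref{asym}) follow from the Lemma and (\ref{var}). The rescaled frame obeys $(a_*e_I)'=-wK_{IJ}\,a_*e_J$ with $wK$ integrable, so $a_*^{-2}h_t$ has a nondegenerate limit.

Finally, $k$ is positive definite for $t\ge t_2$. Along a future directed causal geodesic with affine parameter $\varsigma$ and spatial velocity $q$, we then have $d^2t/d\varsigma^2=-k(q,q)\le0$. Since $\mathcal M$ is compact, an inextendible geodesic reaches $t=\infty$, and this takes infinite $\varsigma$. Theorem~\ref{stab} is proved.

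\section{Inhomogeneous behaviour: the remaining attractors}

\subsection{Attractors violating the \textsc{dec}}

We saw in Sec.~III that these solutions have $c^2<0$ at late times.

\begin{theorem}\label{ill}
Let a flat FRW solution on the torus $T^3$ have $\mu\ne0$ and $c^2<0$ at some time, taken as $t=0$. Let $s\ge5$ be an integer. There are solutions of the constraints with flat metric, $k\in H^{s+1}$ and $\rho,P,v\in H^s$, arbitrarily close to the FRW data in these norms, which are not induced by any solution with $g,u,\rho,P\in H^s((0,T)\times T^3)$. This holds for every $T>0$ and every choice of lapse and shift.
\end{theorem}

\begin{proof}
Use Euclidean coordinates on the initial slice and keep $P=P_0$ constant. Take $k=H_0(x^1)\mathbf 1$, where $H_0$ is close to the FRW value in $H^{s+1}$ but does not belong to $H^{s+3/2}$. With velocity $v(x^1)$ along $\partial_1$, the constraints are
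\begin{equation}
\rho+\mu v^2=3H_0^2,\qquad \mu u^0v=2\partial_1H_0 .
\end{equation}
As $\mu\neq0$, they determine $\rho,v\in H^s$ close to the FRW values. If $v$ were in $H^{s+1/2}$, the first equation would put $\rho$ in that space, and the second would give $H_0\in H^{s+3/2}$. Thus $v\notin H^{s+1/2}$.

Suppose that a solution exists. It is $C^2$, and by decreasing $T$ we may assume $c^2<0$ throughout. Differentiate (\ref{Pdot}) along $u$, and use the Euler equation together with
\begin{equation}
\dot\theta=\nabla_a\dot u^a-\nabla_au^b\nabla_bu^a-\tfrac12(\rho+3P).
\end{equation}
The result is
\begin{equation}
\partial_a(G_0^{ab}\partial_bP)=f,\qquad G_0^{ab}=u^au^b-c^2(g^{ab}+u^au^b).
\label{ell}
\end{equation}
Here $f$ is a smooth function of the fields and their first derivatives, so $f\in H^{s-1}$. The matrix $G_0^{ab}\in H^s$ is positive definite, so (\ref{ell}) is elliptic in spacetime.

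Let $\psi=\partial^lP$, where $\partial^l$ is any derivative of order $s-1$ in the spatial coordinates. Then $\psi\in H^1$, and $\psi=0$ at $t=0$. Moreover $\partial_a(G_0^{ab}\partial_b\psi)\in L^2$. Indeed, the commutator terms are products of derivatives of $\partial G_0$ and $\partial P$ of total order $s-1$, and both factors lie in $H^{s-1}\cap L^\infty$. For Lipschitz coefficients, an $H^1$ solution of the Dirichlet problem with zero boundary values and $L^2$ source is $H^2$ up to the boundary (\cite{GT}, Theorem 8.12, applied after a cutoff in $t$). So $\psi\in H^2$ near $t=0$. By the trace theorem, the normal derivative $e_0(P)$ belongs to $H^{s-1/2}(T^3)$ on the initial slice.

On that slice (\ref{redP}) and (\ref{redv}) hold pointwise, with $e_0$ in place of $\partial_t$, $\omega=0$ and $e_I(P)=0$. Eliminating the normal derivative of $v$ between them gives
\begin{equation}
\frac{\partial_1v}{1+v^2}=\Big(\frac{v^2}{\mu u^0}-\frac{u^0}B\Big)e_0(P)+\frac SB-3u^0H_0+\frac{v^2H_0}{u^0}.
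\end{equation}
Since $H^{s-1/2}$ is an algebra, $\partial_1v\in H^{s-1/2}$. This contradicts $v\notin H^{s+1/2}$.
\end{proof}

\subsection{The point $P_5$}

There remains the attractor with $m>1/2$ and $\gamma<2/3$. It inflates, obeys the \textsc{dec} and approaches equilibrium, and for this reason it was singled out in \cite{DHI}. However, $dp/d\rho<0$ there, and the viscosity does not prevent the resulting gradient instability.

\begin{theorem}\label{lin}
Let $m>1/2$ and $\gamma<2/3$, and let a flat FRW solution tend to $P_5$. There is a time $t_1$ such that, for each large wave number $n$, a scalar mode of the linearized equations has its comoving density contrast amplified after $t_1$ by a factor of at least
\begin{equation}
\exp\big(n^{\vartheta-o(1)}\big),\qquad \vartheta=\frac{3\gamma(2m-1)}{2-3\gamma+3\gamma(2m-1)}>0 .
\end{equation}
\end{theorem}

\begin{proof}
We use the slicing orthogonal to $u$ \cite{Bar}. The Euler equation fixes the lapse perturbation to be $-\delta P/\mu$. The initial values of $\delta\rho$, $\delta\theta$ and $\delta\sigma$ are free, since the constraints only determine the curvature perturbation and the shear. The energy, Raychaudhuri and transport equations give
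\begin{align}
\partial_t\delta\rho&=-\mu\,\delta\theta-3H\delta\rho,\qquad
\partial_t\delta\theta=-2H\delta\theta-\tfrac12\delta\rho+\frac{n^2}{a^2}\frac{\delta P}\mu,\nonumber\\
\partial_t\delta\sigma&=-\frac{\delta\sigma}\tau-\beta\rho\,\delta\theta
-\Big[3\beta H+(1-m)\frac\sigma{\tau\rho}\Big]\delta\rho-\frac{\dot\sigma}\mu\,\delta P .
\end{align}
Since $\kappa(\gamma-\Gamma)$ is bounded, $\sigma/\tau$ and $\dot\sigma$ are $O(H\rho)$.

Let $\ell=n/(aH)$ and $\Psi=(\Delta,\Theta,\Pi)=(\delta\rho/\rho,\ \delta\theta/(H\ell),\ \delta\sigma/\rho)$. As long as $\ell\ge1$, and with a prime for $d/d\ln a$,
\begin{equation}
\Delta'=-\Gamma\ell\Theta,\qquad \Theta'=\frac\ell\Gamma[(\gamma-1)\Delta+\Pi],\qquad \Pi'=-3\kappa\Pi-\beta\ell\Theta ,
\end{equation}
up to linear terms bounded by $C|\Psi|$, with $C$ independent of $n$.

Take $t_1$ late. Since $\ell$ decreases to zero and $\kappa$ increases, for large $n$ we have $\ell\ge\kappa\ge1$ from $t_1$ up to a time $t_n$ at which $\ell=\kappa$. On this interval define
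\begin{equation}
\mathcal F=\frac{1-\gamma}\Gamma\Delta^2-\Gamma\Theta^2-\frac{\Pi^2}\beta-\chi\frac\kappa\ell\,\Delta\Theta ,
\end{equation}
with $\chi>0$ a constant. The terms proportional to $\ell$ cancel in $\mathcal F'$, and $\Gamma'$, $\kappa'/\kappa$ and $\ell'/\ell$ are bounded. Therefore
\begin{equation}
\mathcal F'\ge\kappa\Big[\frac6\beta\Pi^2+\chi\Big(\Gamma\Theta^2+\frac{1-\gamma}\Gamma\Delta^2-\frac{\Delta\Pi}\Gamma\Big)\Big]-C|\Psi|^2 .
\end{equation}
Fix $\chi$ so small that the bracket is positive definite, and then $t_1$ so late that $\kappa$ absorbs the last term. This gives $\mathcal F'\ge\kappa\mathcal F/C$.

Start with $\Psi=(1,0,0)$, for which $\mathcal F>0$. Since $\mathcal F\le C\Delta^2$ and $\kappa'\le C\kappa$, we obtain
\begin{equation}
\Delta(t_n)^2\ge C^{-1}\exp\{[\kappa(t_n)-\kappa(t_1)]/C\}.
\end{equation}
Finally, $\kappa=a^{3\gamma(2m-1)/2+o(1)}$ and $\ell=n\,a^{-(2-3\gamma)/2+o(1)}$, so $\kappa(t_n)=n^{\vartheta+o(1)}$.
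\end{proof}

The amplification exceeds every power of $n$. Hence no Sobolev norm of the initial perturbation bounds the density contrast uniformly in time.

\section{Conclusions}

We have followed the inflationary attractors of the truncated Israel-Stewart model beyond the class of homogeneous solutions. The results are collected in Table~\ref{tab}. For $m\le1/2$, a flat inflationary solution with $\sigma<0$ falls into one of two classes, unless $m=1/2$ and $\alpha=\gamma/\sqrt3$, or $m<1/2$ and $A=0$. Either it obeys the \textsc{dec} at late times and is nonlinearly stable from then on, or it violates the \textsc{dec} and the Cauchy problem around it is ill posed. The criterion adopted on physical grounds in \cite{DHI} is therefore imposed by the field equations themselves. For $m<1/2$ the two classes share the same de Sitter end state, and differ only in the side from which they approach it.

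Stability does not imply causality. For $\Gamma>0$, Eq.~(\ref{c2}) gives $c\le1$ only if $(2-\gamma)\Gamma\ge\beta$. Thus the approach to de Sitter is always superluminal in the end, and for $\beta=1$ so is every state with $0<\Gamma<\gamma$. Theorem~\ref{stab} covers these cases because $c|v|$ stays small. For $m=1/2$, $\gamma\ge2/3$ and $\beta<\frac23(2-\gamma)$, on the other hand, there is an interval of $\alpha$ with $\beta/(2-\gamma)<\Gamma_*<2/3$. There the theorem gives an open set of inhomogeneous universes which inflate forever and are causal and satisfy the \textsc{dec} at every point.

The truncation is not essential. In the full theory \cite{Maa} the transport equation is
\begin{equation}
\sigma+\tau\dot\sigma=-\xi\theta-\tfrac12\tau\sigma\Big(\theta+\frac{\dot\tau}\tau-\frac{\dot\xi}\xi-\frac{\dot T}T\Big).
\end{equation}
With the temperature $T\propto\rho^{(\gamma-1)/\gamma}$, it takes the form (\ref{fluid}) with
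\begin{equation}
b(\Gamma)=\beta-\frac{(\gamma-\Gamma)^2}{2\gamma},
\end{equation}
and still $c^2=b/\Gamma+\Gamma-1$. The proof of Theorem~\ref{ill} holds for any smooth $b$. That of Theorem~\ref{stab} uses $b$ only through the following conditions:
\begin{itemize}
\item in case (A), $0<\Gamma_*<\min\{\gamma,2/3\}$, $\phi_\Gamma(\Gamma_*)>0$ and $c^2(\Gamma_*)>0$;
\item in case (B), $b(0)>0$ and $0<\lambda<\min\{1,\lambda_2\}$.
\end{itemize}
Here $\phi=b/(\gamma-\Gamma)$ is again increasing. So for $m=1/2$ an inflating attractor of the full theory is stable if $c^2>0$ and ill posed if $c^2<0$, and $\Gamma_*<0$ always gives the latter. As an example, radiation with $\beta=3/4$ and $\kappa_*=47/80$ has $\Gamma_*=1/2$, $a\propto t^{4/3}$ and $c^2=23/48$. This solution is causal and nonlinearly stable.

Some questions remain open. We have not treated the two borderline cases above, nor the open coasting attractor of \cite{DHI}, which does not inflate. The instability of $P_5$ has been proved only at the linear level. Finally, the stable solutions are far from equilibrium, so our results concern the transport equation as a model and do not justify its use in that regime.

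\begin{table}[h]
\caption{Inflationary attractors of the flat models with $\sigma<0$ in the truncated theory. The third column refers to late times.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Parameters & End state & \textsc{dec} & Behaviour without symmetry\\
\hline
$m<1/2$, $A>0$ & $P_4$ & Yes & Nonlinearly stable\\
$m<1/2$, $A<0$ & $P_4$ & No & Ill posed\\
$m=1/2$, $\alpha_0<\alpha<\gamma/\sqrt3$ & $P^-$ & Yes & Nonlinearly stable\\
$m=1/2$, $\alpha>\gamma/\sqrt3$ & $P^-$ & No & Ill posed\\
$m>1/2$ & $P^-$ & No & Ill posed\\
$m>1/2$, $\gamma<2/3$ & $P_5$ & Yes & Linearly unstable\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
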